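\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The percolation threshold of attractive Gibbsian point processes]{The percolation threshold of Lennard-Jones and other attractive Gibbsian point processes at low temperature}
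\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the low temperature percolation transition for particles in $\R^d$, $d\geq 2$, whose pair potential has an attractive tail that is either of finite range or superharmonic. As $\beta\to\infty$, no Gibbs measure percolates at a chemical potential below the ground state energy per particle, and every Gibbs measure percolates at a chemical potential above it. This location was conjectured by Jansen. For power law tails, including the 12--6 Lennard-Jones potential in three dimensions, the transition is sharp up to an exponentially small error. Across a window of width $e^{-c\beta}$, the fraction of particles in infinite clusters rises from $0$ to at least $1-e^{-c\beta}$. To exponential precision, this window is also where the density ceases to be exponentially small. No information on the ground states is needed.
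\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite volume Gibbs measure for classical particles in $\R^d$, $d\geq 2$, with pair potential $v$, inverse temperature $\beta$ and chemical potential $\mu$. Join two particles when their distance is at most $R$. We ask for which $\mu$ the resulting graph has an infinite component. No monotonicity in $\mu$ is available, so there are two thresholds $\mu_-(\beta;R)\leq\mu_+(\beta;R)$. Below the first no Gibbs measure percolates, and above the second all of them do. Our main example is the Lennard-Jones potential $v(r)=r^{-12}-2r^{-6}$ in $\R^3$.

Absence of percolation at small activity goes back to M\"urmann \cite{M75}; see also Zessin \cite{Z08}. Percolation at large activity was shown in the plane by Pechersky and Yambartsev \cite{PY09} for attractive potentials, and by Aristoff \cite{A14} and Magazinov \cite{Ma18} for hard disks. Stucki \cite{S13} treated all dimensions, for $R$ larger than twice the range of the repulsion. These results do not say where the transition takes place.

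Jansen \cite{J16} studied this question at low temperature, for finite range potentials with an attractive tail. She proved that $\liminf_{\beta\to\infty}\mu_-\geq e_\infty$, where $e_\infty$ is the ground state energy per particle. For large enough $R$ she also bounded $\limsup_{\beta\to\infty}\mu_+$ by the energy of a single bond. The two bounds are far apart: for the Lennard-Jones potential, a bond has energy at least $-1$, whereas $e_\infty<-8.6$. She conjectured that, under suitable conditions on $v$, the two thresholds agree at low temperature and converge to $e_\infty$. The picture behind the conjecture is that percolation sets in when the gas condenses.

In this article we identify the limit, and for Lennard-Jones potentials we prove equality of the thresholds up to an exponentially small error. In brief:
\begin{itemize}
\item For the Lennard-Jones potential in $\R^3$ and every $R>(11/5)^{1/6}\approx 1.14$,
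\[
\lim_{\beta\to\infty}\mu_\pm(\beta;R)=e_\infty,\qquad \mu_+(\beta;R)-\mu_-(\beta;R)\leq e^{-c\beta}\quad(\beta\text{ large}).
\]
Up to an exponentially small error, the thresholds equal the chemical potential at density $e^{-c\beta}$. They are thus determined by the isotherm.
\item For every right-continuous, superstable, finite range potential with an attractive tail, and every $R$ not smaller than the range, all Gibbs measures percolate when $\mu>e_\infty$ and $\beta$ is large.
\item In both cases there is percolation, at low temperature, at every density above the ground state density.
\end{itemize}

The difficulty is that almost nothing is known about the dense phase. For general $v$ the ground states are unknown, and it is not known whether their surface energy is positive. So we cannot remove a contour by comparing with a reference configuration. Instead, we translate a finite cluster rigidly, together with what it encloses, so that it sticks to its surroundings. For a superharmonic tail this lowers the energy, by the mechanism of Earnshaw's theorem. Close to the threshold, the gain per unit area that we can guarantee is exponentially small in $\beta$. It suffices nevertheless, because the translated set can be reconstructed from a contour drawn on an exponentially large scale.

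Some of the ingredients have a history. Translating the interior of a contour is Dobrushin's device for lattice gases \cite{D68}. The radius $(11/5)^{1/6}$ appears in the work of Schachinger, Addis, Bomze and Schoen \cite{SABS07}, as a bound on nearest neighbor distances in Lennard-Jones minimizers. Our proof of non-percolation combines a bound in the spirit of Ruelle \cite{R70} with an average over translated partitions, as used for Coulomb systems in \cite{CLY88}.

We should say what is not proved here. We do not show that $\mu_-=\mu_+$ exactly, nor that the density has a discontinuity. Phase transitions for one species of particles in $\R^d$ have been established for specially designed interactions, see for example \cite{LMP99,HJLP25,DR26,O26}, but not for the Lennard-Jones potential. Furthermore, if $v$ has finite range and $R$ is at most twice the range of the repulsion, our estimates are uniform only for $\mu$ bounded from above.

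Sections \ref{sec:setting} and \ref{sec:results} contain the setting and the results. Absence of percolation is proved in Section \ref{sec:sub} and percolation in Section \ref{sec:super}. The theorems are deduced in Section \ref{sec:proofs}.

\section{Setting}\label{sec:setting}

\subsection{Pair potential}
Let $d\geq2$ and $v:[0,\infty)\to\R\cup\{\infty\}$. We write $v(x)=v(|x|)$ for $x\in\R^d$. For a finite set $X\subset\R^d$ and a locally finite set $Y$, put
\[
U(X):=\sum_{\{x,y\}\subset X}v(x-y),\qquad W(X,Y):=\sum_{x\in X,\,y\in Y}v(x-y),
\]
and $H(X\mid Y):=U(X)+W(X,Y)-\mu|X|$. For $i\in\Z^d$, let $N_i(X)$ be the number of points of $X$ in the unit cube $i+[0,1)^d$, and let $Q(X):=\sum_iN_i(X)^2$.

\begin{assumption}\label{ass:basic}
The potential is right-continuous and finite outside a (possibly empty) hard core. Moreover:
\begin{itemize}
\item It is superstable: $U(X)\geq aQ(X)-b|X|$ for some $a,b>0$ and all $X$.
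\item For some $n>d$ and $C<\infty$, $v(r)\geq -C(1+r)^{-n}$ for all $r$.
\item For some $r_0>0$, $v\leq 0$ on $[r_0,\infty)$.
\end{itemize}
\end{assumption}

Decreasing $n$ if necessary, we take $n\neq d+1$ and set $\alpha:=\min(1,n-d)$. For finite range potentials we take $\alpha=1$.

\begin{assumption}\label{ass:tail}
The potential and the radius $R$ satisfy one of the following.
\begin{itemize}
\item[(F)] $r_1:=\sup\supp v$ is finite, $v$ is not identically zero on $[r_0,\infty)$, and $R\geq r_1$.
\item[(H)] On $\{x\in\R^d: |x|>r_0\}$, $v$ is $C^2$ with $\Delta v<0$, and $R>r_0$.
\end{itemize}
\end{assumption}

We say that $v$ has a \emph{power law tail} if (H) holds and $\Delta v(x)\leq-|x|^{-p}$ for some $p$ and all large $|x|$. Case (F) contains all right-continuous potentials considered in \cite{J16}, for instance square wells of any width. Case (H) contains the superstable Morse potentials.

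\begin{example}
For $v(r)=r^{-12}-2r^{-6}$ in $\R^3$ we have $\Delta v=132r^{-14}-60r^{-8}$. This potential is superstable \cite{R70} and has a power law tail, with $r_0=(11/5)^{1/6}$ and $\alpha=1$. More generally, all \emph{Lennard-Jones potentials} $Ar^{-n'}-Br^{-n}$, with $A,B>0$ and $n'>n>d$, have a power law tail for suitable $r_0$.
\end{example}

The ground state energy per particle is $e_\infty:=\inf_{X\neq\emptyset}U(X)/|X|$.

\subsection{Infinite volume Gibbs measures}
A locally finite set $\omega\subset\R^d$ is \emph{tempered} if $\sup_{t\geq 1}t^{-d}Q(\omega\cap[-t,t]^d)<\infty$. Let $\lambda=\sum_{k\geq0}\frac1{k!}\dd x_1\cdots\dd x_k$ be the Lebesgue--Poisson measure on finite subsets of $\R^d$. The set $\mathcal G(\beta,\mu)$ of Gibbs measures consists of the laws $P$ on tempered configurations whose expectation $E$ satisfies
\begin{equation}\label{eq:gnz}
E\sum_{X\subset\omega\text{ finite}}F(X,\omega\setminus X)=E\int F(X,\omega)\,e^{-\beta H(X\mid\omega)}\lambda(\dd X)
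\end{equation}
for all measurable $F\geq0$. This is equivalent to the Dobrushin--Lanford--Ruelle conditions, and $\mathcal G(\beta,\mu)$ is not empty \cite{R70,NZ79}. A special case of \eqref{eq:gnz} is, for bounded $\Lambda$,
\begin{equation}\label{eq:dlr}
EF(\omega)=E\Bigl[\one\{\omega\cap\Lambda=\emptyset\}\int_{X\subset\Lambda}F(X\cup\omega)\,e^{-\beta H(X\mid\omega)}\lambda(\dd X)\Bigr].
\end{equation}

For shift-invariant $P$, let $\rho(P)$ be the mean number of particles per unit volume. The set of shift-invariant Gibbs measures with density $\rho$, at any chemical potential, is denoted $\mathcal G_\theta(\beta,\rho)$. We write $f(\beta,\rho)$ for the canonical free energy per unit volume. It is finite and convex for $\rho$ below the close-packing density $\rho_{\rm cp}\in(0,\infty]$, and it tends to $0$ as $\rho\to0$ \cite{R69}.

\subsection{Clusters and thresholds}
A \emph{cluster} of $\omega$ is a connected component of the graph joining points at distance at most $R$. For shift-invariant $P$, let $\rho_{\rm fin}(P)$ be the density of particles that belong to finite clusters.

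Let $\mu_-(\beta;R)$ be the supremum of the $t$ such that, for all $\mu<t$ and $P\in\mathcal G(\beta,\mu)$, all clusters are almost surely finite. Let $\mu_+(\beta;R)$ be the infimum of the $t$ such that, for all $\mu\in(t,\mu_{\max})$ and $P\in\mathcal G(\beta,\mu)$, there is almost surely an infinite cluster. We take
\[
\mu_{\max}=\infty\quad\text{in case (H), and in case (F) with }R>2r_0 .
\]
The definitions are then those of \cite{J16}. In case (F) with $R\leq 2r_0$, we let $\mu_{\max}\geq2$ be an arbitrary fixed finite number.

\section{Results}\label{sec:results}

Assumptions \ref{ass:basic} and \ref{ass:tail} are in force from now on. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$, $v$, $R$ and, where one is imposed, on a finite upper bound for $\mu$.

\subsection{Finite volume characterization of percolation}
For $\ell\in\N$ let $\Lambda_\ell:=[0,\ell)^d$. The partition function
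\[
\Xi_\ell(\beta,\mu):=\int_{X\subset\Lambda_\ell}e^{-\beta(U(X)-\mu|X|)}\lambda(\dd X)
\]
increases continuously from $1$ to $\infty$ as a function of $\mu$. Define $\mu_\ell=\mu_\ell(\beta)$ by
\[
\Xi_\ell(\beta,\mu_\ell)=e^\beta .
\]
The one-particle term shows that $\mu_\ell<1$. Our first theorem says that this finite volume quantity, which does not involve $R$, controls both thresholds.

\begin{theorem}\label{thm:finite}
There are $C$, $\ell_0$ and a function $\beta_0(\ell)$ such that, for $\ell\geq\ell_0$ and $\beta\geq\beta_0(\ell)$,
\[
\mu_\ell(\beta)-C\ell^{-\alpha}\leq\mu_-(\beta;R)\leq\mu_+(\beta;R)\leq\mu_\ell(\beta).
\]
One can take $\beta_0(\ell)=C\ell$ in case (F), and $\beta_0(\ell)=C\log\ell$ for a power law tail.
\end{theorem}

\subsection{Percolation thresholds: grand-canonical ensemble}

\begin{theorem}\label{thm:limit}
We have
\[
\lim_{\beta\to\infty}\mu_-(\beta;R)=\lim_{\beta\to\infty}\mu_+(\beta;R)=e_\infty .
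\]
In case (F), $\mu_+-\mu_-\leq C/\beta$ for large $\beta$. Thus the two critical activities $e^{\beta\mu_\pm}$ agree up to a bounded factor.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Suppose that $v$ has a power law tail. There is $c>0$ such that, for all large $\beta$,
\[
\mu_+(\beta;R)-\mu_-(\beta;R)\leq e^{-c\beta}.
\]
Moreover, if $\mu_-(\beta;R)+e^{-c\beta}\leq\mu\leq1$, then every shift-invariant $P\in\mathcal G(\beta,\mu)$ satisfies $\rho_{\rm fin}(P)\leq e^{-c\beta}\rho(P)$.
\end{theorem}

\subsection{Percolation thresholds: canonical ensemble}
It is known from \cite{J12}, under conditions on the ground states, that the density increases steeply within $O(\beta^{-1}\log\beta)$ of $\mu=e_\infty$. The next theorem ties the start of this increase to percolation, on a much finer scale.

\begin{theorem}\label{thm:plateau}
Suppose that $v$ has a power law tail. There are $c,C,\rho_1>0$ such that the following holds for all large $\beta$. If $P\in\mathcal G(\beta,\mu)$ is shift-invariant and has density $\rho\in[e^{-c\beta},\rho_1]$, then
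\[
|\mu-\mu_\pm(\beta;R)|\leq C\rho^{\alpha/d}.
\]
\end{theorem}

By Jensen's inequality, $f(\beta,\rho)-\beta^{-1}\rho(\log\rho-1)$ decreases in $\beta$, and it is at least $\rho e_\infty$. Hence $e(\rho):=\lim_{\beta\to\infty}f(\beta,\rho)$ exists and $e(\rho)\geq\rho e_\infty$. With $e(0):=0$, the \emph{ground state density} is
\[
\rho_0:=\sup\{\rho\in[0,\rho_{\rm cp}) : e(\rho)=\rho e_\infty\}.
\]
As in \cite{J16}, let $\rho_+(\beta;R)$ be the infimum of the densities above which all shift-invariant Gibbs measures have an infinite cluster almost surely.

\begin{theorem}\label{thm:can}
Suppose that (F) holds or that $v$ is a Lennard-Jones potential, and let $\rho_0<\rho<\rho_{\rm cp}$. There is $c_\rho>0$ such that, for all large $\beta$, every $P\in\mathcal G_\theta(\beta,\rho)$ has an infinite cluster almost surely and $\rho_{\rm fin}(P)\leq e^{-c_\rho\beta}$. If $\mu_{\max}=\infty$, then in addition
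\[
\limsup_{\beta\to\infty}\rho_+(\beta;R)\leq\rho_0 .
\]
\end{theorem}

This is the upper half of the conjecture $\rho_+\to\rho_0$ in \cite{J16}. The lower half is tied to phase coexistence, and we do not prove it.

\section{Absence of percolation}\label{sec:sub}

We use the following terms for any partition of $\R^d$ into a grid of equal half-open cubes. Two cubes are \emph{adjacent} if their closures meet, and connectedness refers to this relation. There are at most $C^k$ connected sets of $k$ cubes containing a given cube. We write $G^+$ for the union of the cube $G$ and the cubes adjacent to it, and $\Gamma^+:=\bigcup_{G\in\Gamma}G^+$. Diameters of clusters are measured in the maximum norm.

The first lemma bounds exponential moments in an arbitrary Gibbs measure by a partition function with empty boundary condition.

\begin{lemma}\label{lem:moment}
There is $C_1$ with the following property. Let $\ell\in\N$, $\delta\geq C_1\ell^{-\alpha}$, $P\in\mathcal G(\beta,\mu)$, and
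\[
Z:=\int_{X\subset\Lambda_\ell}e^{-\beta(U(X)-\mu|X|-2\delta Q(X))}\lambda(\dd X).
\]
If $\Lambda=\bigcup_{j\in J}(\ell j+\Lambda_\ell)$ with $J\subset\Z^d$ finite, then
\[
E\exp\bigl(\beta\delta\,Q(\omega\cap\Lambda)/C_1\bigr)\leq(2Z)^{C_1|J|}.
\]
\end{lemma}

\begin{proof}
Choose $\psi(i)=C(1+|i|)^{-n}$ such that $v(x-y)\geq-\psi(i-i')$ whenever $x$ and $y$ lie in the unit cubes at $i$ and $i'$. Put $\psi_\ell(i):=\psi(i)\min(1,d|i|/\ell)$, so that $\sum_i\psi_\ell(i)\leq C\ell^{-\alpha}$. Define weights on $\Z^d$ by
\[
\phi(i):=c_0\sum_{j\in J}\phi_0(i-\ell j),\qquad\phi_0(i):=(1+|i|/\ell)^{-n},
\]
where $c_0=c_0(d,n)$ is so small that $\phi\leq1$ for every $J$. Then $\phi\geq c$ on $\Lambda$, $\sum_i\phi(i)\leq C\ell^d|J|$, and $\phi$ varies by a bounded factor on each cube of side $\ell$.

If $|i-i'|\leq(\ell+|i|)/2$, then $\phi_0(i')\leq2^n\phi_0(i)$. Otherwise $\psi(i-i')\leq C\ell^{-n}\phi_0(i)$. Since $\sum_{i'}\phi_0(i')\leq C\ell^d$, it follows that
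\begin{equation}\label{eq:conv}
\sum_{i'}\psi_\ell(i-i')\bigl(\phi(i)+\phi(i')\bigr)\leq C\ell^{-\alpha}\phi(i).
\end{equation}

Write $N_i=N_i(\omega)$ and $S:=\sum_i\phi(i)N_i^2$, which is finite by temperedness. For $u\in\{0,\dots,\ell-1\}^d$, let $\mathcal P_u$ be the partition into the cubes $u+\ell j+\Lambda_\ell$, $j\in\Z^d$. For $G\in\mathcal P_u$ set
\[
\phi_G:=\max_{i\in G}\phi(i),\qquad Q_G:=Q(\omega\cap G),\qquad I_G:=\sum_{i\in G,\,i'\notin G}\psi(i-i')N_iN_{i'} .
\]
The fraction of the $u$ that separate $i$ from $i'$ is at most $\min(1,d|i-i'|/\ell)$. Hence, by \eqref{eq:conv},
\[
\avg_u\sum_{G\in\mathcal P_u}\phi_GI_G\leq C\sum_{i,i'}\phi(i)\psi_\ell(i-i')(N_i^2+N_{i'}^2)\leq C\ell^{-\alpha}S\leq\frac{\delta S}2,
\]
provided $C_1$ is large. Call $G$ \emph{tame} if $I_G\leq\delta Q_G$, and let $Q'_G:=Q_G\one\{G\text{ tame}\}$. Since $\sum_G\phi_GQ_G\geq S$ for every $u$, we obtain
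\begin{equation}\label{eq:tame}
\avg_u\sum_{G\in\mathcal P_u}\phi_GQ'_G\geq \frac S2\geq c\,Q(\omega\cap\Lambda).
\end{equation}

Let $\mathcal F\subset\mathcal P_u$ be finite, with union $\Lambda'$. If all cubes of $\mathcal F$ are tame, then
\[
H(\omega\cap\Lambda'\mid\omega\setminus\Lambda')\geq\sum_{G\in\mathcal F}\bigl(U(\omega\cap G)-\mu|\omega\cap G|-\delta Q_G\bigr).
\]
Thus \eqref{eq:dlr} gives $E\prod_{G\in\mathcal F}e^{\beta\delta Q_G}\one\{G\text{ tame}\}\leq Z^{|\mathcal F|}$. Summing over the possible sets of tame cubes,
\[
E\exp\Bigl(\beta\delta\sum_{G\in\mathcal F}Q_G'\Bigr)\leq(1+Z)^{|\mathcal F|}\leq(2Z)^{|\mathcal F|}.
\]
Now write $\sum_G\phi_GQ'_G=\int_0^1\sum_{G:\phi_G>t}Q'_G\,\dd t$. H\"older's inequality yields
\[
E\exp\Bigl(\beta\delta\sum_{G\in\mathcal P_u}\phi_GQ'_G\Bigr)\leq(2Z)^{\sum_G\phi_G}\leq(2Z)^{C|J|}.
\]
The lemma follows from \eqref{eq:tame} and Jensen's inequality for the average over $u$.
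\end{proof}

We record a consequence for later use. Let $\beta\geq1$ and $\mu\leq\bar\mu<\infty$. Take $\delta=a/4$ and a fixed $\ell$ with $C_1\ell^{-\alpha}\leq\delta$. Superstability gives $Z\leq e^{C\beta}$. Therefore, for every union $\Lambda$ of $k$ unit cubes,
\begin{equation}\label{eq:ruelle}
E\exp\bigl(c\beta\,Q(\omega\cap\Lambda)\bigr)\leq e^{C\beta k}.
\end{equation}
In particular $EN_0^2\leq C$.

\begin{prop}\label{prop:sub}
There are $C_2,\ell_0$ such that the following holds for all large $\beta$. If $\ell_0\leq\ell\leq e^\beta$, $\mu\leq\mu_\ell-C_2\ell^{-\alpha}$ and $P\in\mathcal G(\beta,\mu)$, then all clusters are finite $P$-almost surely, and $E|\omega\cap\Lambda_\ell|\leq C\ell^\alpha$.
\end{prop}

\begin{proof}
Let $\delta:=A\ell^{-\alpha}$, with a constant $A\geq C_1$ chosen below. Put $\theta:=2(b+1+d)/a$ and $C_2:=2\theta A$. Take $\ell_0\geq R$ so large that $\delta\leq a/4$.

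We first bound $Z$. The sets $X$ with $Q(X)\leq\theta|X|$ contribute at most $\Xi_\ell(\beta,\mu+2\theta\delta)\leq e^\beta$. For the others, $\mu\leq 1$ gives
\[
U(X)-\mu|X|-2\delta Q(X)\geq\tfrac a2Q(X)-(b+1)|X|\geq d|X|,
\]
so they contribute at most $\exp(\ell^de^{-d\beta})\leq e$. Hence $2Z\leq e^{3\beta}$. Lemma \ref{lem:moment} and Jensen's inequality now give $E|\omega\cap\Lambda_\ell|\leq3C_1^2/\delta$.

Suppose that an infinite cluster meets a given cube of the grid $\ell j+\Lambda_\ell$. For every $k$, this cube lies in a connected set $\Gamma$ of $k$ cubes that all meet the cluster. For $G\in\Gamma$ the cluster has at least $\ell/R$ points in $G^+$, so $Q(\omega\cap\Gamma^+)\geq3^{-d}k\ell/R$. Note that $\delta\ell\geq A$. For fixed $\Gamma$, Lemma \ref{lem:moment} bounds the probability of the last inequality by
\[
\exp\Bigl(-\frac{\beta Ak}{3^dRC_1}+3^{d+1}C_1\beta k\Bigr),
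\]
which is at most $e^{-\beta k}$ if $A$ is large. There are at most $C^k$ choices of $\Gamma$, and we let $k\to\infty$.
\end{proof}

\section{Percolation}\label{sec:super}

In this section $P\in\mathcal G(\beta,\mu)$ with $\beta\geq 1$ and $\mu\geq\mu_\ell$. In case (F) we also fix $\bar\mu<\infty$ and assume $\mu\leq\bar\mu$. In case (H) no upper bound on $\mu$ is needed. We shall prove the following.

\begin{prop}\label{prop:super}
There are $c,C,\ell_0$ and lengths $\bar L(\ell)\geq L(\ell)\geq\ell$ such that, if $\ell\geq\ell_0$ and $\beta\geq C\log\bar L$, then there is an infinite cluster $P$-almost surely. Moreover, for all $t\geq0$, a given unit cube meets a finite cluster of diameter at least $t$ with probability at most
\begin{equation}\label{eq:tail}
\exp\bigl(-c\beta(1+t/L)\bigr).
\end{equation}
We have $\log\bar L\leq C\ell$ in case (F), and $\log\bar L\leq C\log\ell$ for a power law tail.
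\end{prop}

Throughout the proof, $\ell$ is larger than a suitable constant $\ell_0$.

\subsection{Three estimates}
We first fix a small length $s$. In case (F), choose $r_2\geq r_0$ with $v(r_2)<0$. By right-continuity there are $m>0$ and $0<s<\min(1,r_2)$ with
\begin{equation}\label{eq:well}
v\leq-m\quad\text{on }[r_2,r_2+7s].
\end{equation}
In particular $R\geq r_2+7s$. In case (H), fix $0<s<\min(1,R/2,R-r_0)$ and put
\[
\eta(r):=\frac{s^2}{2(d+2)}\min\{-\Delta v(x): R-s\leq|x|\leq r+s\},\qquad r\geq R.
\]
This function is positive and non-increasing. The mean value inequality gives
\begin{equation}\label{eq:mean}
\avg_{|u|\leq s}v(x+u)\leq v(x)-\eta(|x|),\qquad|x|\geq R.
\end{equation}

A \emph{cell} is a cube of the grid with mesh $s/\sqrt d$; two points of a cell are at distance at most $s$. A \emph{block} is a cube of the grid with mesh $2\ell$. A block is \emph{empty} if it contains no point of $\omega$. If $D$ is a union of cells, $\#D$ denotes their number.

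\begin{lemma}\label{lem:empty}
Any $j$ given blocks are all empty with probability at most $e^{-\beta j}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the union of the $j$ cubes of side $\ell$ concentric with the blocks. If the blocks are empty and $\ell\geq2r_0$, then particles placed in one of these cubes have non-positive interaction with $\omega$ and with the other cubes. So \eqref{eq:dlr} with $F=1$ gives $1\geq P(\text{all empty})\,\Xi_\ell(\beta,\mu)^j$, and $\Xi_\ell(\beta,\mu)\geq e^\beta$.
\end{proof}

The next lemma is the basis of our Peierls argument. A configuration is unlikely if one can lower its energy by translating a finite set that can be recognized afterwards. Before translating, we may delete the particles in a fixed region $D$.

\begin{lemma}\label{lem:move}
Let $\varrho\geq s$ and $g,\tau\geq0$. Let $D$ be a bounded Borel set, and let $\Phi(u,\omega)\subset\omega$ depend measurably on $u\in\R^d$ and $\omega$. Consider the configurations $\omega$ such that $H(\omega\cap D\mid\omega\setminus D)\geq-\tau$, and such that for some finite $X\subset\omega\setminus D$ and some ball $B(u_0,s)\subset B(0,\varrho)$, with $Y:=\omega\setminus(D\cup X)$,
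\begin{gather*}
\Phi\bigl(u,(X+u)\cup Y\bigr)=X+u\quad\text{for all }u\in B(u_0,s),\\
\avg_{u\in B(u_0,s)}W(X+u,Y)\leq W(X,Y)-g<\infty .
\end{gather*}
They are contained in an event of probability at most $(\varrho/s)^d\,e^{\vol(D)-\beta(g-\tau)}$.
\end{lemma}

\begin{proof}
Define
\[
J_u(\omega):=\sum_{X}\one\bigl\{\Phi(u,(X+u)\cup(\omega\setminus X))=X+u\bigr\}\,e^{-\beta[W(X+u,\omega\setminus X)-W(X,\omega\setminus X)]},
\]
where the sum is over finite $X\subset\omega$ with $W(X,\omega\setminus X)<\infty$. Apply \eqref{eq:gnz}, substitute $X'=X+u$, and apply \eqref{eq:gnz} again. As $U$ and $\lambda$ are translation invariant,
\begin{align*}
EJ_u&\leq E\int\one\{\Phi(u,X'\cup\omega)=X'\}\,e^{-\beta H(X'\mid\omega)}\lambda(\dd X')\\
&=E\sum_{X'\subset\omega\text{ finite}}\one\{\Phi(u,\omega)=X'\}\leq1 .
\end{align*}
Let $J:=\int_{B(0,\varrho)}J_u\,\dd u$. By \eqref{eq:dlr} in the region $D$,
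\[
E\bigl[J(\omega\setminus D)\one\{H(\omega\cap D\mid\omega\setminus D)\geq-\tau\}\bigr]\leq e^{\vol(D)+\beta\tau}\vol B(0,\varrho).
\]
For the configurations in the statement, Jensen's inequality gives $J(\omega\setminus D)\geq e^{\beta g}\vol B(0,s)$. We conclude by Markov's inequality.
\end{proof}

Deletion is needed only in case (F), where it is usually cheap.

\begin{lemma}\label{lem:delete}
In case (F) there are $\eps\in(0,1/2]$ and $c>0$ such that, for all $h\geq1$ and every union $D$ of at most $\eps h$ cells,
\[
P\bigl(H(\omega\cap D\mid\omega\setminus D)<-mh/4\bigr)\leq e^{-c\beta h}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the union of the unit cubes within distance $r_1$ of $D$; there are at most $C\eps h$ of them. Since $v$ is bounded from below and $\mu\leq\bar\mu$, we have $H(\omega\cap D\mid\omega\setminus D)\geq-CQ(\omega\cap\Lambda)$. By \eqref{eq:ruelle}, the probability is at most $\exp(-c\beta h+C\eps\beta h)$, with constants independent of $\eps$. Take $\eps$ small.
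\end{proof}

\subsection{Contours}
Let $\mathbb L:=(s/\sqrt d)\Z^d$. In case (F), fix $\kappa\geq1$ so large that every closed ball of radius $r_2+2s$ contains at most $\eps e^{3\kappa s}$ points of $\mathbb L$. Define
\[
T:=\begin{cases}\lceil e^{5\sqrt d\,\kappa\ell}\rceil&\text{in case (F)},\\ \lceil1/\eta(4\sqrt d\,\ell)\rceil&\text{in case (H)},\end{cases}
\qquad w:=(\ell T)^3,\qquad L:=2w^2 .
\]
Put $\bar L:=L^2$ in case (F) and $\bar L:=L^2+1/\eta(L^2)$ in case (H). For a power law tail we have $\eta(r)\geq cr^{-p}$. The bounds on $\log\bar L$ in Proposition \ref{prop:super} follow.

A \emph{box} is a cube of the grid with mesh $L$. It is a union of blocks. Given a cluster $K$ of $\omega$, an ordered pair $(A,A')$ of blocks is \emph{mixed} if the two blocks are equal or share a face, $A$ meets $K$, and $A'$ meets $\omega\setminus K$. Points of $A$ and $A'$ are then at distance at most $4\sqrt d\,\ell$.

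We need two geometric facts.
\begin{itemize}
\item[(G1)] A subset of a discrete cube $\{1,\dots,N\}^d$ with $j\leq N^d/2$ elements is joined to its complement in the cube by at least $j^{1-1/d}\geq\sqrt j$ nearest neighbor edges \cite{BL91}.
\item[(G2)] Let $\mathcal K$ be a finite connected set of boxes and $\mathcal C$ a component of its complement. Then the boxes of $\mathcal K$ adjacent to $\mathcal C$ form a connected set. This follows from \cite[Lemma 1]{T13}: the edges between $\mathcal C$ and $\mathcal K$ form a minimal cutset, and triangles generate the cycle space of the adjacency graph.
\end{itemize}

The following deterministic lemma selects the set $X$ that will be translated. It consists of $K$ and of the particles enclosed deep inside $K$.

\begin{lemma}\label{lem:contour}
Let $K$ be a finite cluster of $\omega$ that meets the cell $q$ and has $\diam K>3L$. There are a set $\Gamma$ of $k\geq L^{-1}\diam K$ boxes and a bounded Borel set $V$, disjoint from $\Gamma^+$, such that the following holds with
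\[
X:=K\cup(\omega\cap V),\qquad Y:=\omega\setminus X.
\]
\begin{enumerate}
\item For given $q$ and $k$, the pair $(\Gamma,V)$ takes at most $(CL)^k$ values.
\item If $x\in X\setminus K$ and $|u|\leq w$, then $x+u\in V$. In particular, $\dist(X,Y)>R$.
\item Every segment from a point of $K$ to a point of $Y$ comes within distance $CL$ of a box of $\Gamma$.
\item $\Gamma^+$ contains at least $\frac123^{-d}k$ empty blocks or at least $\frac123^{-d}Tk$ mixed pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Pure boxes.} Let $\mathcal K$ be the set of boxes that meet $K$. It is finite and connected. Call $G\in\mathcal K$ \emph{pure} if $G^+$ contains no empty block and fewer than $T$ mixed pairs. We claim that for pure $G$,
\begin{equation}\label{eq:pure}
\text{at most $2T^2$ blocks of $G^+$ meet $\omega\setminus K$.}
\end{equation}
Divide the blocks of $G^+$ into those that meet $K$ and those that do not. Each face between the two classes gives a mixed pair. By (G1), one class has at most $T^2$ elements. The cluster $K$ connects $G$ to the complement of $G^+$, so it meets at least $L/(2\ell)>T^2$ blocks of $G^+$. Hence at most $T^2$ blocks miss $K$. Fewer than $T$ blocks meet both $K$ and $\omega\setminus K$, and \eqref{eq:pure} follows. A box contains more than $T^2$ blocks, so we also see that every box adjacent to a pure box belongs to $\mathcal K$.

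\emph{The contour.} Let $\mathcal O$ be the unbounded component of the set of all boxes that are not pure. Let $\mathcal I$ be the complement of $\mathcal O$, a finite set, and put $\Gamma:=\mathcal O\cap\mathcal K$ and $k:=|\Gamma|$. Then
\begin{equation}\label{eq:border}
\text{if $G\in\mathcal I$ is adjacent to $G'\in\mathcal O$, then $G$ is pure and $G'\in\Gamma$.}
\end{equation}
In particular, $\mathcal I$ is a union of components of the complement of $\Gamma$. There are at most $3^dk$ such components.

The set $\Gamma$ is connected. Indeed, join two of its boxes by a path in $\mathcal O$. If the path enters a component $\mathcal C$ of the complement of $\mathcal K$, then $\mathcal C\subset\mathcal O$. The boxes of $\mathcal K$ adjacent to $\mathcal C$ are not pure, so they lie in $\Gamma$. By (G2), we can reroute the path through them.

The boxes of $\mathcal K$ that are extremal in some coordinate belong to $\Gamma$. Hence $\diam K\leq kL$, and $\Gamma$ lies within distance $CkL$ of $q$. So there are at most $C^k$ possibilities for $(\Gamma,\mathcal I)$. Property (4) holds because the boxes of $\Gamma$ lie in $\mathcal K$ but are not pure, and each block is contained in at most $3^d$ of the sets $G^+$.

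\emph{The interior.} Let $d_G(x)$ be the distance from $x$ to the box $G$ in the maximum norm. Fix $G\in\Gamma$. By \eqref{eq:border}, a box of $\mathcal I$ at most two steps away from $G$ is equal or adjacent to a pure box. By \eqref{eq:pure}, the points $x\in\omega\setminus K$ that lie in a box of $\mathcal I$ and have $d_G(x)<2L$ are contained in at most $CT^2$ blocks. Since $CT^2(2\ell+w+1)<L-w$, there is an integer $t_G\in[L,2L-w)$ such that none of these points has $d_G(x)\in(t_G,t_G+w]$. Define
\[
V:=\Bigl\{x\in\bigcup_{G'\in\mathcal I}G' : d_G(x)>t_G\text{ for all }G\in\Gamma\Bigr\}.
\]
Then $V\cap\Gamma^+=\emptyset$. Each $t_G$ takes at most $L$ values, which gives (1).

If $x\in X\setminus K$, then $d_G(x)>t_G+w$ for all $G\in\Gamma$. So $d_G>t_G$ on the closed ball of radius $w$ around $x$. By \eqref{eq:border}, this ball cannot leave the boxes of $\mathcal I$. This proves (2).

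Finally, a point $y\in Y$ is not in $V$. Either $d_G(y)<2L$ for some $G\in\Gamma$, or $y$ lies in a box of $\mathcal O$. The points of $K$ lie in boxes of $\Gamma\cup\mathcal I$, so (3) follows from \eqref{eq:border}.
\end{proof}

We call a finite cluster $K$ that meets $q$ \emph{large} if $\diam K>3L$, and \emph{small} otherwise. For small $K$ we put $k:=1$, $V:=\emptyset$, $X:=K$, $Y:=\omega\setminus K$, and we let $\Gamma$ consist of one fixed box meeting $q$.

A large cluster is \emph{regular} if $\Gamma^+$ contains at least $\frac123^{-d}Tk$ mixed pairs. Since $V\cap\Gamma^+=\emptyset$, the second block of each of these pairs meets $Y$. A small cluster is \emph{regular} if there is no empty block within distance $3\bar L$ of $q$.

\subsection{Sticking a cluster to its surroundings}
We now find a translation of $X$ that lowers the energy. In the next lemma, $D$ contains the particles that would collide with the translated cluster. The set $M$ marks the remaining particles that may become connected to it.

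\begin{lemma}\label{lem:stick}
There is $\gamma>0$, independent of $\ell$, with the following property. Let $\omega$ be tempered and $K$ regular. Then there are an integer $h\geq k$, a vector $u_0$ with $|u_0|\leq\bar L$, and unions of cells $M$ and $D$, within distance $3\bar L$ of $\Gamma$, such that with $Y':=Y\setminus D$:
\begin{enumerate}
\item $\#M\leq Ch$ and $D\cap X=\emptyset$. In case (H), $D=\emptyset$. In case (F), $\#D\leq\eps h$ and $\gamma=m/2$.
\item For all $u\in B(u_0,s)$,
\[
(K+u)\cap M=\emptyset,\qquad\dist(K+u,Y'\setminus M)>R,\qquad(X\setminus K)+u\subset V .
\]
\item $\avg_{u\in B(u_0,s)}W(X+u,Y')\leq W(X,Y')-\gamma h$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof in case (H)]
For large $K$, let $u_0:=0$. For small $K$, let $u_0$ minimize the continuous function
\[
F(u):=W(K+u,Y)+|u|^2/\bar L^2
\]
on the compact set $\{u: |u|\leq\bar L,\ \dist(K+u,Y)\geq R\}$, which contains $0$. We claim that for small $K$,
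\begin{equation}\label{eq:alt}
|u_0|=\bar L\qquad\text{or}\qquad\dist(K+u_0,Y)=R .
\end{equation}
Suppose not. Then $u_0$ is an interior point, and each term of $W(K+u,Y)$ is superharmonic near $u_0$. By regularity, some point of $Y$ lies within distance $L^2$ of $K+u_0$. Near $u_0$, the corresponding term has Laplacian at most $-\eta(L^2)\leq-1/\bar L$. The Laplacian of $|u|^2/\bar L^2$ is $2d/\bar L^2<1/\bar L$. So the average of $F$ over a small ball around $u_0$ is less than $F(u_0)$, a contradiction.

For both large and small $K$ we have $\dist(X+u_0,Y)\geq R$. Let $M$ be the union of the cells containing a point of $Y$ within distance $R+s$ of $K+u_0$. Put $D:=\emptyset$ and $h:=k+\#M$. The set $M$ lies within distance $3\bar L$ of $\Gamma$; for large $K$ we use Lemma \ref{lem:contour}(3). Property (2) follows from $R-s>s$, the definition of $M$, and Lemma \ref{lem:contour}(2). By \eqref{eq:mean},
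\[
\avg_{u\in B(u_0,s)}W(X+u,Y)\leq W(X+u_0,Y)-g,\qquad g:=\sum_{x\in X,\,y\in Y}\eta(|x+u_0-y|),
\]
and $g\geq\eta(R+s)\,\#M$.

If $K$ is large, the mixed pairs also give $g\geq\frac123^{-d}Tk\,\eta(4\sqrt d\,\ell)\geq\frac123^{-d}k$. If $K$ is small, then $W(X+u_0,Y)\leq W(X,Y)-|u_0|^2/\bar L^2$, and by \eqref{eq:alt} either $|u_0|=\bar L$ or $\#M\geq1$. In all cases (3) holds with $\gamma:=\frac12\min\bigl(\eta(R+s),\frac123^{-d}\bigr)$.
\end{proof}

\begin{proof}[Proof in case (F)]
Here collisions cannot always be avoided, but we can make them much rarer than attractive contacts. For $z\in\mathbb L$, let $\mathcal S_z$ be the set of cells $q'$ such that $q'$ meets $Y$ and $q'-z$ meets $K$. The numbers $|\mathcal S_z|$ are bounded. Let $z_*$ maximize $|\mathcal S_z|e^{-\kappa|z|}$, and put $h:=|\mathcal S_{z_*}|$. Thus
\begin{equation}\label{eq:max}
|\mathcal S_z|\leq h\,e^{\kappa(|z|-|z_*|)},\qquad z\in\mathbb L.
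\end{equation}

We first estimate $h$ and $z_*$. Let $K$ be large. A cell meets at most $2^d$ blocks, so regularity gives $\sum_{|z|\leq4\sqrt d\ell+1}|\mathcal S_z|\geq cTk$. By the choice of $T$,
\[
he^{-\kappa|z_*|}\geq cTk\,\ell^{-d}e^{-\kappa(4\sqrt d\,\ell+1)}\geq k .
\]
On the other hand, $h\leq Ck(L+|z_*|)^d$ by Lemma \ref{lem:contour}(3). Therefore $h\geq k$ and $|z_*|\leq C\log L\leq w/2$. If $K$ is small, regularity gives $\mathcal S_z\neq\emptyset$ for some $|z|\leq CL$, while $h\leq CL^d$. Therefore $h\geq1=k$ and $|z_*|\leq CL\leq\bar L$.

Since $\dist(K,Y)>R$, we have $|z_*|>R-s>r_2+5s$. Put
\[
u_0:=z_*-(r_2+5s)\,z_*/|z_*| .
\]
Let $D$ be the union of the cells in the sets $\mathcal S_z$ with $|z-u_0|\leq r_2+2s$. Let $M$ be the union of the remaining cells in the sets $\mathcal S_z$ with $|z-u_0|\leq R+2s$. In the first range $|z|\leq|z_*|-3s$, so \eqref{eq:max} and the choice of $\kappa$ give $\#D\leq\eps h$. In the second range $|z|\leq|z_*|+R$, so $\#M\leq Ch$. All these cells meet $Y$, and hence do not meet $X$. They lie within distance $3\bar L$ of $\Gamma$, by the bounds on $z_*$ and, for large $K$, Lemma \ref{lem:contour}(3).

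Let $u\in B(u_0,s)$, $x\in K$ and $y\in Y'$. Let $z$ be the translation taking the cell of $x$ to the cell of $y$. The latter cell belongs to $\mathcal S_z$, and
\begin{equation}\label{eq:approx}
\bigl|(y-x-u)-(z-u_0)\bigr|\leq2s .
\end{equation}
As $y\notin D$, we get $|y-x-u|>r_2>s$. If also $y\notin M$, we get $|y-x-u|>R$. Every cell of $M$ meets $Y'$, so the first two claims of (2) follow. The third concerns only large $K$. Then $|u|\leq|z_*|\leq w/2$, and Lemma \ref{lem:contour}(2) shows that $(X\setminus K)+u$ lies in $V$, at distance at least $w/2>R$ from $Y$.

It remains to prove (3). We have $W(X,Y')=0$, and we have just seen that all terms of $W(X+u,Y')$ are non-positive. At least $h-\eps h\geq h/2$ cells of $\mathcal S_{z_*}$ are not in $D$. By \eqref{eq:approx}, each of them contains a point of $Y'$ whose distance to some point of $K+u$ lies in $[r_2+3s,r_2+7s]$. Now \eqref{eq:well} gives $W(X+u,Y')\leq-mh/2$.
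\end{proof}

\subsection{The Peierls estimate}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Fix a cell $q$ and $k\geq1$. We bound the probability that $q$ meets a finite cluster $K$ with this value of $k$.

Suppose first that $K$ is not regular. For small $K$, Lemma \ref{lem:empty} bounds the probability by $C\bar L^de^{-\beta}$. For large $K$, the set $\Gamma^+$ contains $j:=\lceil\frac123^{-d}k\rceil$ empty blocks. There are at most $(CL)^k\binom{(3L)^dk}{j}\leq L^{Ck}$ choices for $\Gamma$ and these blocks. So the probability is at most $L^{Ck}e^{-\beta j}$.

Suppose now that $K$ is regular, and apply Lemma \ref{lem:stick}. Fix $h\geq k$. Given $\Gamma$, each of $M$ and $D$ consists of at most $Ch$ cells, chosen among at most $C\bar L^dh$. Hence there are at most $\bar L^{Ch}$ possibilities for $(\Gamma,V,M,D)$. Fix one of them and define
\[
\Phi(u,\omega'):=(\omega'\cap V)\cup\bigcup\bigl\{\text{clusters of $\omega'\setminus M$ that meet $q+u$}\bigr\}.
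\]
Let $u\in B(u_0,s)$ and $\omega'=(X+u)\cup Y'$. By Lemma \ref{lem:stick}(2), $K+u$ is a cluster of $\omega'\setminus M$. It meets $q+u$, and no other cluster does, because $s<R$. The set $\omega'\cap V$ contains $(X\setminus K)+u$ and no point of $Y'$. Therefore $\Phi(u,\omega')=X+u$.

We can thus apply Lemma \ref{lem:move} with $\varrho=2\bar L$, $g=\gamma h$ and $\tau=\gamma h/2$. The condition on $H(\omega\cap D\mid\omega\setminus D)$ is trivial in case (H). In case (F) we have $\tau=mh/4$, and by Lemma \ref{lem:delete} the condition fails with probability at most $e^{-c\beta h}$. So regular clusters contribute at most
\[
\sum_{h\geq k}\bar L^{Ch}\Bigl((2\bar L/s)^de^{h-\beta\gamma h/2}+e^{-c\beta h}\Bigr).
\]

If $\beta\geq C\log\bar L$ with $C$ large, the sum of all contributions is at most $e^{-c\beta k}$, for some $c>0$ independent of $\ell$. A cluster of diameter at least $t$ has $k\geq\max(1,t/(3L))$. Summing over $k$ and over the cells that meet a unit cube gives \eqref{eq:tail}.

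A given block is non-empty with probability at least $1-e^{-\beta}$. It meets a finite cluster with probability at most $(2\ell)^de^{-c\beta}<1/2$. Hence every $P\in\mathcal G(\beta,\mu)$ gives positive probability to the existence of an infinite cluster. The event that all clusters are finite is unchanged when finitely many points are added or removed. If it had positive probability, conditioning on it would preserve \eqref{eq:gnz}. This would give a measure in $\mathcal G(\beta,\mu)$ without infinite clusters, which is impossible.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Grand-canonical ensemble}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\beta\geq C\log\bar L(\ell)$ with $C$ large. The lower bound on $\mu_-$ is Proposition \ref{prop:sub}. In case (H), and in case (F) with $\mu_{\max}<\infty$, the upper bound on $\mu_+$ is Proposition \ref{prop:super}.

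In case (F) with $R>2r_0$, that proposition covers $\mu_\ell\leq\mu\leq2$. For larger $\mu$ we use \cite[Theorem 3.1 and its proof]{S13}: if $v\leq0$ on $[r_0,\infty)$ and $R>2r_0$, then all Gibbs measures percolate almost surely once the activity exceeds a constant depending only on $d$, $r_0$ and $R$. For large $\beta$, this applies to all $\mu\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
From $U(X)\geq e_\infty|X|$ we get $\beta\leq\ell^de^{\beta(\mu_\ell-e_\infty)}$. Thus $\liminf_{\beta\to\infty}\mu_\ell\geq e_\infty$ for each $\ell$. Theorem \ref{thm:finite}, with $\ell$ arbitrarily large, gives $\liminf\mu_-\geq e_\infty$.

Let $\mu>e_\infty$ and choose $X$ with $U(X)-\mu|X|<0$. Taking a union of distant copies, we may assume that $U(X)-\mu|X|<-3$. Dilate $X$ slightly, and then move its points by a much smaller amount. All distances increase slightly. By right-continuity, we obtain a bounded family of configurations, of positive $\lambda$-measure, on which $U-\mu|\cdot|<-2$. For fixed large $\ell$ and all large $\beta$, it follows that $\Xi_\ell(\beta,\mu)>e^\beta$. Hence $\mu_+\leq\mu_\ell<\mu$.

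The bound on $\mu_+-\mu_-$ in case (F) is Theorem \ref{thm:finite} with $\ell=\lfloor\beta/C\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\ell=\lfloor e^{c_1\beta}\rfloor$ with $c_1>0$ small. Theorem \ref{thm:finite} gives $\mu_+\leq\mu_\ell\leq\mu_-+C\ell^{-\alpha}$, which proves the first claim. Let $\mu_\ell\leq\mu\leq1$ and let $P$ be shift-invariant. By the Cauchy--Schwarz inequality, \eqref{eq:ruelle} and \eqref{eq:tail},
\begin{equation}\label{eq:fin}
\rho_{\rm fin}(P)\leq(EN_0^2)^{1/2}P\bigl([0,1)^d\text{ meets a finite cluster}\bigr)^{1/2}\leq Ce^{-c_2\beta},
\end{equation}
with $c_2>0$ independent of $c_1$. Lemma \ref{lem:empty} gives $\rho(P)\geq\frac12(2\ell)^{-d}$. The second claim follows if we take $c_1<c_2/d$.
\end{proof}

\subsection{Canonical ensemble}

\begin{proof}[Proof of Theorem \ref{thm:plateau}]
Let $\ell=\lfloor e^{c_1\beta}\rfloor$ as above, and put $c:=c_1/2$. If $\mu\leq\mu_\ell-C_2\ell^{-\alpha}$, Proposition \ref{prop:sub} would give $\rho\leq C\ell^{\alpha-d}\leq C/\ell<e^{-c\beta}$. Hence
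\[
\mu>\mu_\ell-C_2\ell^{-\alpha}\geq\mu_+-C\rho^{\alpha/d}.
\]
Next let $\ell':=\lfloor\frac14\rho^{-1/d}\rfloor$. If $\rho_1$ is small, then $\ell_0\leq\ell'\leq\ell$. If $\mu\geq\mu_{\ell'}$, Lemma \ref{lem:empty} would give $\rho\geq\frac12(2\ell')^{-d}>\rho$. Hence
\[
\mu<\mu_{\ell'}\leq\mu_-+C_2(\ell')^{-\alpha}\leq\mu_-+C\rho^{\alpha/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}]
We use the equivalence of ensembles in the following form \cite{G95}; see also \cite{J16} for finite range potentials. If $P\in\mathcal G(\beta,\mu)$ is shift-invariant, then $\mu$ is a subgradient of $f(\beta,\cdot)$ at $\rho(P)$. By convexity, $\rho(P)\geq\rho$ then implies
\[
\mu\geq f(\beta,\rho)/\rho .
\]
As $\beta\to\infty$, the right-hand side tends to $e(\rho)/\rho>e_\infty$. By the proof of Theorem \ref{thm:limit}, we have $\mu>\mu_\ell$ for a fixed large $\ell$ and all large $\beta$. When $\mu_{\max}=\infty$, this gives $\rho_+(\beta;R)\leq\rho$, and $\rho>\rho_0$ was arbitrary.

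Now let $\rho(P)=\rho$ and fix $\rho'\in(\rho,\rho_{\rm cp})$. Then $\mu\leq(f(\beta,\rho')-f(\beta,\rho))/(\rho'-\rho)$, which stays bounded as $\beta\to\infty$. So Proposition \ref{prop:super} and the estimate \eqref{eq:fin} apply with a suitable $\bar\mu$. They give the remaining claims.
\end{proof}

\end{document}
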